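\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ther}{Theorem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\times}
\newcommand{\bd}{\partial}
\newcommand{\sw}{\mathcal{SW}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tmu}{\tilde{\mu}}

\begin{document}

\title[Symplectic $4$--manifolds with the same universal cover]{Nondiffeomorphic symplectic $4$--manifolds with the same Seiberg--Witten invariants and the same universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a symplectic $4$--manifold with finite fundamental group is not determined up to diffeomorphism by its homeomorphism type, the Seiberg--Witten invariants of all its covers, and the diffeomorphism type of its universal cover. There are arbitrarily large families of counterexamples with fundamental group $\Z_2$.
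\end{abstract}

\maketitle

\section{Introduction}

Our aim is to show that the Seiberg--Witten invariants of a symplectic $4$--manifold and of all its covering spaces can fail to determine its smooth structure, even when the smooth structure of the universal cover is also known. Wang \cite{Wa} found homeomorphic, nondiffeomorphic $4$--manifolds with $\pi_1=\Z_2$ whose Seiberg--Witten invariants vanish. Fintushel and Stern \cite{FS} then found a symplectic pair, with $\pi_1=\Z_{105}$ and equal nonzero invariants, and Park and Yun \cite{PY} extended their method to infinite families. These symplectic manifolds are told apart by the Seiberg--Witten invariants of a finite cover, and the conclusion drawn in \cite{FS} is that such invariants have to be taken into account. We prove that taking them into account is not enough.

For every $N$ we shall construct $N$ pairwise nondiffeomorphic symplectic $4$--manifolds with $\pi_1=\Z_2$ and $b^+>1$. Any two of them are related by a homeomorphism which preserves the Seiberg--Witten invariant, and whose lift preserves that of the universal cover. Their universal covers are diffeomorphic, and even symplectically deformation equivalent. The precise statement is Theorem~\ref{main}. The simply connected case of the problem is not settled here: our argument needs a double cover.

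The examples are distinguished by the real, or $\mathrm{Pin}^-(2)$, Seiberg--Witten equations of Tian and Wang \cite{TW} and Nakamura \cite{N}, through the degree introduced by Miyazawa \cite{M}. We rely on his gluing theorem, on his use of it along $3$--tori (see also \cite{MPT}), and on his discovery that the degree of a twist-roll spun knot is sensitive to the twisting. Exotic finite group actions were constructed in \cite{U,FSS}, and the degree has been used to detect exotic involutions with fixed surfaces in \cite{M,B,JT}. Our covering involutions are free and symplectic. The new ingredient is a collection of symplectic tori in an elliptic surface which can be placed equivariantly in two ways. The two placements differ by a nonequivariant diffeomorphism, and they represent the same homology classes in the quotient. Knot surgery along them therefore gives the same cover and the same Seiberg--Witten invariants, but the degrees turn out to be different.

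We regard the Seiberg--Witten invariant of a closed oriented $4$--manifold $Z$ with $b^+>1$ as a finitely supported function $\sw_Z$ on the set of $spin^c$ structures. Its sign is fixed by a homology orientation, and its support is invariant under conjugation. The group ring of $H^2(Z;\Z)$ acts on such functions by translation. An orientation-preserving homeomorphism induces a bijection of $spin^c$ structures which respects translations and Chern classes \cite{G2}, so it makes sense to say that it preserves $\sw$. If $Z$ is symplectic then $\sw_Z\ne0$ \cite{T1}.

\section{The knot surgery construction}\label{surgery}

We use the knot surgery of \cite{KL4M} with a specific gluing map. Let $E$ be the exterior of a knot in an integral homology $3$--sphere, with meridian $\mu$, longitude $\lambda$ and symmetrized Alexander polynomial $\Delta_E$. Write $t$ for the class of the first factor of $S^1\x E$. Let $T\subset Z$ be an oriented torus with a trivialized neighborhood $T\x D^2$, and let $(u_1,u_2)$ be an oriented basis of $H_1(T;\Z)$. To perform \emph{surgery on $T$ with exterior $E$ and basis $(u_1,u_2)$}, replace $T\x D^2$ by $S^1\x E$, glued by an affine diffeomorphism of $3$--tori with
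\begin{equation}\label{glue}
\mu\mapsto u_1,\qquad t+\lambda\mapsto u_2,\qquad \lambda\mapsto[\bd D^2].
\end{equation}
Call the result $Z'$. Two such gluing maps differ by a translation, so they are isotopic. Fix a degree one map $E\to S^1\x D^2$ which is a diffeomorphism on the boundary and takes $\lambda$ to $\bd D^2$. It gives a map $f\colon Z'\to Z$ which is the identity outside $S^1\x E$ and is an isomorphism on homology.

Suppose that $E$ is fibered, and let $M$ be its $0$--filling. Then $S^1\x M$ is a surface bundle over a torus, and it has a symplectic form for which the filling torus is symplectic \cite{Th}. So if $Z$ and $T$ are symplectic, $Z'$ is a symplectic sum and is symplectic, for any choice of basis \cite{G1}.

The formula of \cite{KL4M} holds in the following generality. It comes from Taubes's product formula along essential $3$--tori \cite{T2}, together with the Meng--Taubes theorem \cite{MT}, by which the relative invariant of $S^1\x E$ is $\Delta_E$ times that of $T^2\x D^2$.

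\begin{ther}[\cite{KL4M,MT,T2}]
Suppose that $b^+(Z)>1$ and $[T]\neq0$ in $H_2(Z;\R)$. Identify $H^2(Z';\Z)$ with $H^2(Z;\Z)$ using $f$. There is a translation-equivariant bijection of $spin^c$ structures under which
\[ \sw_{Z'}=\pm\,\Delta_E(\tau)\cdot\sw_Z, \]
where $\tau$ is translation by the Poincar\'e dual of $[T]$.
\end{ther}

Note that the basis $(u_1,u_2)$ does not appear in this formula. To control homeomorphism types we use an argument of Kim and Ruberman \cite{KR}.

\begin{lem}\label{homeo}
Let $Z$ be closed with $\pi_1(Z)=\Z_2$, and let $Z'$ be obtained by surgeries on disjoint tori $T_i$ with exteriors $E_i$. Suppose that $f\colon Z'\to Z$ is a homotopy equivalence. Suppose also that, for each exterior $E$, the sum of the classes $[T_i]$ with $E_i=E$ vanishes in $H_2(Z;\Z_2)$. Then $f$ is homotopic to a homeomorphism.
\end{lem}

\begin{proof}
We have $\mathrm{Wh}(\Z_2)=0$ and $L_5(\Z[\Z_2])=0$ \cite{Wall}, and topological surgery is valid for finite groups \cite{FQ}. So it suffices to show that $f$ has trivial normal invariant in
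\[ [Z,G/TOP]\cong H^4(Z;\Z)\oplus H^2(Z;\Z_2). \]
The map $S^1\x E\to T^2\x D^2$ is a homology equivalence and a diffeomorphism on the boundary. It therefore has a normal invariant rel boundary. Its $2$--dimensional component is an element $a(E)$ of $H^2(T^2\x D^2,\bd;\Z_2)=\Z_2$, defined without reference to the gluing. Since $f$ is the identity elsewhere, the $2$--dimensional component for $f$ is dual to $\sum a(E_i)[T_i]=0$. The remaining component is measured by the difference of signatures, which is zero.
\end{proof}

\section{The real degree}

Let $Z$ be a closed connected spin $4$--manifold with an orientation-preserving involution $\iota$ which preserves the spin structure. Assume that $\iota$ is \emph{odd}, meaning that its lifts to the spinor bundle have square $-1$. Composing a lift with the quaternionic structure gives an antilinear involution $I$ of the spinors. Let $A_0$ be the spin connection of an invariant metric. The real Seiberg--Witten equations are the usual equations, restricted to pairs $(A_0+a,\phi)$ with $\iota^*a=-a$ and $I\phi=\phi$.

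Let $b_1^-$ and $b_+^-$ be the dimensions of the $(-1)$--eigenspaces of $\iota^*$ on $H^1$ and $H^2_+$. If $b_1^-=0$, finite-dimensional approximation of the real monopole map gives an element of a stable homotopy group of spheres \cite{M,B},
\[ \Psi(Z)\in\pi^s_\delta,\qquad \delta=-\mathrm{sign}(Z)/8-b_+^-. \]
Up to sign, it is invariant under equivariant spin diffeomorphisms. \emph{All equations involving $\Psi$ are understood up to sign.} When $\delta=0$ it is an integer, the \emph{real degree}. We need two evaluations.

\begin{enumerate}
\item[(a)] Suppose that $b_1^-=b_+^-=0$, the Dirac operator of $A_0$ is invertible, and every real solution has $\phi=0$. Then the real monopole map has a single zero, which is nondegenerate, so $\Psi(Z)=1$. This applies to an invariant metric of positive scalar curvature \cite[Proposition 1.3]{B}.
\item[(b)] For the K3--surface with an Enriques involution, $b_+^-=2$ and $\delta=0$. The degree is twice an odd integer \cite[Theorem 1.6 and Proposition 1.9]{B}; compare \cite{N}. We denote it by $k$, and use only that $k\neq0$.
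\end{enumerate}

\begin{ther}[{\cite[Theorem 2.12]{M}}]
Let $Z=A\cup_W B$ be an invariant splitting, with $A$, $B/\iota$ and $W/\iota$ connected, and with $b_1^-=0$ for each of $Z$, $A$, $B$ and $W$. Then $\Psi(Z)$ is the Spanier--Whitehead pairing of relative invariants $\Psi(A)$ and $\Psi(B)$, which take values in the real Floer spectra of $W$ and $-W$.
\end{ther}

Suppose that the only real solution on $W$ is a nondegenerate reducible. Then these spectra are spheres, $\Psi(A)$ and $\Psi(B)$ lie in the graded ring $\pi^s_*$, and the theorem says that $\Psi(Z)=\Psi(A)\Psi(B)$. We apply this in two situations.

A spin structure on a flat torus $\R^n/\Lambda$ is described by a homomorphism $\beta\colon\Lambda\to\Z_2$, where the holonomy of the spin connection around $u$ is $(-1)^{\beta(u)}$. Translation by $v/2$, for $v\in\Lambda$, is odd exactly when $\beta(v)=1$. If $n=3$ and $u$ is primitive, the spin structure extends over the filling $T^2\x D^2$ in which $u$ bounds a disk exactly when $\beta(u)=1$. Translations extend linearly over this filling. We call it a \emph{linear filling}.

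\begin{lem}\label{split}
Suppose that $b_1^-(Z)=0$ and $Z=A\cup B$, where $A$ and $B$ are connected and invariant and meet in a $3$--torus on which $\iota$ is a free translation. Close up $A$ and $B$ by any linear fillings to obtain $\hat A$ and $\hat B$. Then $b_1^-(\hat A)=b_1^-(\hat B)=0$ and
\[ \Psi(Z)=\Psi(\hat A)\,\Psi(\hat B). \]
\end{lem}

\begin{proof}
The involution acts trivially on the real cohomology of the $3$--torus and of the fillings. By Mayer--Vietoris, $b_1^-=0$ for $A$, $B$, $\hat A$ and $\hat B$. Give the $3$--torus a flat metric. The Weitzenb\"ock formula rules out irreducible solutions, and there is a single real reducible. Since $\iota$ is odd, $\beta\neq0$, so there are no harmonic spinors and the reducible is nondegenerate. Hence $\Psi(Z)=\Psi(A)\Psi(B)$, and $\Psi(\hat A)=\Psi(A)\Psi(D)$ where $D$ is the filling, and likewise for $B$.

The double of $D$ is $T^2\x S^2$. It has an invariant metric of positive scalar curvature, and $\iota$ acts trivially on its cohomology. By (a), $\Psi(D)\Psi(-D)=1$. Thus $\Psi(D)$ is a homogeneous unit of $\pi_*^s$, so it equals $1$.
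\end{proof}

\begin{lem}\label{pair}
Let $b_1^-(Z)=0$ and let $\Sigma$ be an integral homology $4$--sphere. Form $Z\#\Sigma\#\Sigma$ equivariantly at a free orbit, so that $\iota$ interchanges the copies of $\Sigma$. Then $\Psi(Z\#\Sigma\#\Sigma)=\Psi(Z)$.
\end{lem}

\begin{proof}
Split along the two round $3$--spheres. A real configuration on two interchanged copies of the punctured sphere $\Sigma_0$ is an arbitrary configuration on one copy. So the relative invariant of this piece is the ordinary relative Bauer--Furuta map of $\Sigma_0$, with its circle action forgotten. This is a circle-equivariant self-map of a representation sphere which has degree $\pm1$ on the fixed set. Its degree is therefore $\pm1$ (see \cite[Proposition 2.3]{Ba}), just as for the $4$--ball.
\end{proof}

\section{The $(-2,3,7)$ pretzel knot}

From now on $K$ is the $(-2,3,7)$ pretzel knot and $E$ is its exterior. This knot is fibered, and its double branched cover is the homology sphere $Y=\Sigma(2,3,7)$. Let $\rho$ be the covering involution of $Y$. The double cover $\tE$ of $E$ is the exterior of the branch knot in $Y$. It is fibered, its meridian $\tmu$ covers $2\mu$, and we write $\lambda$ for its longitude as well. On $\bd\tE$ the involution $\rho$ is translation by $\tmu/2$.

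Let $\Sigma_K$ be the double cover of $S^4$ branched along the $1$--roll spin of $K$. It has an equivariant decomposition \cite{Pl}, \cite[Section 4]{M}
\[ \Sigma_K=(S^1\x\tE)\cup P . \]
The involution on $S^1\x\tE$ is $1\x\rho$. The piece $P$ is a Montesinos twin, whose involution does not depend on $K$. The map $\pi_1(\bd P)\to\pi_1(P)=\Z$ is onto, with kernel generated by $\tmu$ and $t+\lambda$ for a suitable orientation of $t$. Replacing $K$ by the unknot gives $S^4$ with a linear involution.

\begin{ther}[{\cite[Section 4]{M}}]
The manifold $\Sigma_K$ is simply connected, and $\Psi(\Sigma_K)=3$.
\end{ther}

By van Kampen's theorem, the first assertion says that
\begin{equation}\label{normal}
\pi_1(S^1\x\tE)\ \text{ is normally generated by }\ \tmu\ \text{ and }\ t+\lambda .
\end{equation}

The manifold $S^1\x Y$ has two spin structures, distinguished by $\beta(t)$, and $1\x\rho$ is odd for both. Reflection in $S^1$ preserves all these data, so the orientation is immaterial. The next proposition is a form of Miyazawa's calculation for twist-roll spun knots.

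\begin{prop}\label{three}
The real degree of $(S^1\x Y,\,1\x\rho)$ is $1$ if $\beta(t)=1$, and is $3$ if $\beta(t)=0$.
\end{prop}

\begin{proof}
Use a product metric, and first let $\beta(t)=1$. Spinors are then antiperiodic in $t$, so the Dirac operator is invertible. Let $(A_0+a,\phi)$ be a real solution. On $\R\x Y$, in temporal gauge, it is a gradient trajectory of the Chern--Simons--Dirac functional, and is periodic up to gauge. The functional is gauge invariant because $b_1(Y)=0$, so the trajectory is constant. It follows that the holonomy around $S^1\x\{y\}$ is a scalar independent of $y$, and that this scalar is $1$ if $\phi\ne0$. Now take $y$ to be fixed by $\rho$. Since $a$ is anti-invariant, it vanishes on the tangent vectors of $S^1\x\{y\}$. So the holonomy there is that of $A_0$, namely $-1$. Hence $\phi=0$, and the degree is $1$ by (a).

Next apply Lemma~\ref{split} to $\Sigma_K$. Since the involution is odd, $\beta(\tmu)=1$, so $S^1\x Y$ is a linear filling of $S^1\x\tE$. The linear $S^4$ is a linear filling of $P$, and it has degree $1$. Therefore one of the two spin structures on $S^1\x Y$ has degree $3$, and it must be the one with $\beta(t)=0$.
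\end{proof}

\section{The examples}

Take an Enriques surface with an elliptic fibration having twelve nodal fibers and two smooth double fibers. Its double cover is an elliptic K3--surface with two invariant fibers, which are regular. Each has an invariant neighborhood $T^2\x D^2$, where $T^2=\R^2/\Z^2$, on which the involution is
\[ (x,z)\mapsto\bigl(x+(\tfrac12,0),\,-z\bigr). \]
Fix $m\ge2$, and join $m$ copies of this K3--surface in a chain by fiber sums along the invariant fibers, using the identity of $T^2$. The result is the simply connected elliptic surface $\tX=E(2m)$, with projection $\pi\colon\tX\to S^2$ and a free involution $\iota$. Let $X=\tX/\iota$. Then $\pi_1(X)=\Z_2$, $\mathrm{sign}(X)=-8m$ and $b^+(X)=2m-1$.

Between consecutive K3 pieces there is a \emph{neck} $T^2\x(\R/\Z)\x[0,5]$, on which
\[ \iota(x,\theta,r)=\bigl(x+(\tfrac12,0),\ \theta+\tfrac12,\ r\bigr). \]
There are $m-1$ necks. The spin structure of K3 has $\beta=1$ on the $\theta$ circle, which bounds a normal disk to the fiber. It has $\beta=0$ on $H_1(T^2)$, because it is preserved by the monodromy group $SL(2,\Z)$. These spin structures fit together to give the spin structure of $\tX$, and $\iota$ is odd.

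Choose an invariant K\"ahler form on K3 for which the fibers have area $1$. Near an invariant fiber it is $dx_1dx_2+d\alpha$ with $\alpha$ invariant. Cutting off $\alpha$ by a function of $|z|$ keeps the form positive on the fibers. The resulting forms glue to a closed invariant form on $\tX$. After adding a large multiple of $\pi^*\sigma$, with $\sigma$ an invariant area form on $S^2$, we obtain an invariant symplectic form $\omega$ \cite{Th,GS}. It is positive on the fibers, and on each neck it is $dx_1dx_2$ plus a multiple of $\pi^*\sigma$.

For $\xi\in\Z^2$, $c\in\R/\Z$ and $r\in(0,5)$, consider the torus in a neck given by
\[ \tT(\xi,c,r)=\{(x,\ \xi\cdot x+c,\ r)\ :\ x\in T^2\}. \]
It is symplectic of area $1$. We identify it with $T^2$ using $x$, and trivialize its neighborhood using the coordinates $(c,r)$. The involution takes it to $\tT(\xi,\,c+\frac12-\frac{\xi_1}{2},\,r)$. So the two tori with $c=0$ and $c=\frac12$ are each invariant if $\xi_1$ is odd, and they are interchanged if $\xi_1$ is even. The spin structure on the boundary of the neighborhood satisfies
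\begin{equation}\label{beta}
\beta(u)\equiv\xi\cdot u \pmod 2\ \ \text{ for } u\in H_1(T^2),\qquad \beta(\bd D^2)=1 .
\end{equation}

A neck will be put in one of two \emph{states}. In either state we do surgery, with exterior $\tE$, on the eight tori $\tT(\xi,c,r)$ with $c\in\{0,\frac12\}$ and $r\in\{1,2,3,4\}$. The vectors $\xi$ and the bases are as follows.
\[
\begin{array}{c|ccc|ccc}
 & \multicolumn{3}{c|}{\text{state }0} & \multicolumn{3}{c}{\text{state }1}\\
r & \xi & u_1 & u_2 & \xi & u_1 & u_2\\ \hline
1 & (1,0) & (1,0) & (1,1) & (0,1) & (0,1) & (-1,1)\\
2 & (-1,0) & (1,0) & (1,1) & (0,-1) & (0,1) & (-1,1)\\
3 & (0,1) & (0,-1) & (1,0) & (-1,0) & (1,0) & (0,1)\\
4 & (0,-1) & (0,-1) & (1,0) & (1,0) & (1,0) & (0,1)
\end{array}
\]
Every vector in state $1$ is obtained from the corresponding vector in state $0$ by the rotation
\[ g(x_1,x_2)=(-x_2,x_1). \]

In both states the surgeries can be made equivariantly. On an invariant torus we always have $u_1=(1,0)$. So $\iota$ acts on the boundary of its neighborhood as translation by $u_1/2$, and it extends over $S^1\x\tE$ as $1\x\rho$. In the quotient this is surgery with exterior $E$ and basis $(u_1/2,u_2)$. For an interchanged pair, we glue in one copy of $S^1\x\tE$ and transport the gluing by $\iota$. In the quotient this is a single surgery with exterior $\tE$.

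Given $s\in\{0,1\}^{m-1}$, put the $i$th neck in state $s_i$. We obtain a manifold $\tX_s$ with a free involution, and our examples are the quotients
\[ X_s=\tX_s/\iota. \]

In the $i$th neck, let $\tau_{i,\pm}$ be translation by the dual of the class of the image in $X$ of a torus with $\xi=(\pm1,0)$. Define $\tau'_{i,\pm}$ in the same way for $\xi=(0,\pm1)$. For $\xi$ as in the table, let $\tilde\tau_{i,\xi}$ be translation by the dual of $[\tT(\xi,c,r)]$ in $\tX$. None of these depends on $c$ or $r$. Set
\[ \Theta=\prod_{i=1}^{m-1}\prod_{\pm}\Delta_E(\tau_{i,\pm})^2\,\Delta_{\tE}(\tau'_{i,\pm}),
\qquad
\tilde\Theta=\prod_{i=1}^{m-1}\prod_{\xi}\Delta_{\tE}(\tilde\tau_{i,\xi})^2 . \]

\begin{thm}\label{SW}
Each $X_s$ is a minimal symplectic $4$--manifold with fundamental group $\Z_2$ and spin universal cover $\tX_s$. There is an orientation-preserving homeomorphism $h_s\colon X_s\to X$, with lift $\tilde h_s$, such that
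\[ (h_s)_*\sw_{X_s}=\pm\,\kappa_s\,\Theta\cdot\sw_X,\qquad
(\tilde h_s)_*\sw_{\tX_s}=\pm\,\tilde\Theta\cdot\sw_{\tX}, \]
where $\kappa_s$ is translation by an element of the torsion subgroup $\Z_2$ of $H^2(X;\Z)$.
\end{thm}

\begin{proof}
The tori are symplectic and the exteriors are fibered, so $X_s$ is symplectic. A spin structure on $T^2\x D^2$ determines one on $S^1\x\tE$ with the same boundary values, so $\tX_s$ is spin. A sphere of square $-1$ in $X_s$ would lift to $\tX_s$, so $X_s$ is minimal.

To see that $\tX_s$ is simply connected, cut each neck into slabs, one about each level $r$. After surgery, a slab consists of $T^2\x Q$, with $Q$ a four-holed sphere, and two copies of $S^1\x\tE$. Suppose that we kill the fundamental group of its left end. This kills $\pi_1(T^2)$, and hence $\tmu$ and $t+\lambda$ in both copies of $S^1\x\tE$. By \eqref{normal} it kills the groups of both copies. Three boundary circles of $Q$ are then trivial, so the whole group of the slab dies. The complement of a regular fiber in K3 is simply connected. So the first K3 piece is simply connected, and the group of each later one is normally generated by its left end. Applying van Kampen's theorem along the chain gives $\pi_1(\tX_s)=1$.

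The map $f_s\colon X_s\to X$ of Section~\ref{surgery} lifts to a homology equivalence $\tX_s\to\tX$ of simply connected manifolds. Hence $f_s$ is a homotopy equivalence. In either state, the surgeries in the quotient of a neck are as follows. For each sign, there are two with exterior $E$ on homologous tori with $\xi=(\pm1,0)$, and one with exterior $\tE$ on a torus with $\xi=(0,\pm1)$. Moreover $[\tT(\xi,c,r)]+[\tT(-\xi,c',r')]=2[T^2]$. The hypotheses of Lemma~\ref{homeo} therefore hold, and $f_s$ is homotopic to a homeomorphism $h_s$.

The same list of surgeries, with the theorem quoted in Section~\ref{surgery}, shows that $(h_s)_*\sw_{X_s}$ is a translate of $\pm\Theta\cdot\sw_X$. Both functions have finite, nonempty support, and in both cases the set of Chern classes of the support is symmetric about $0$. So the translation is by a torsion class. In $\tX$, each neck contains two surgery tori for each of the four vectors $\xi$, whatever its state. The same argument applies there, and $H^2(\tX;\Z)$ has no torsion.
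\end{proof}

\section{Their universal covers}

We now forget the involutions. Give $\tX_s$ the symplectic form pulled back from $X_s$.

\begin{thm}\label{covers}
The manifolds $\tX_s$, for $s\in\{0,1\}^{m-1}$, are all diffeomorphic and symplectically deformation equivalent.
\end{thm}

\begin{proof}
We first construct a diffeomorphism $G_i$ of $\tX$ which is $g\x1\x1$ on the $i$th neck and the identity on the others. Consider one of the two K3--surfaces adjacent to this neck. Let $D$ be the disk in its base whose preimage is removed to form the neck. Since the monodromy group is $SL(2,\Z)$, there is a loop with monodromy $g$ which avoids the critical values and the disk about the other invariant fiber. Drag $D$ around this loop so that it returns by the identity, and lift the isotopy to K3 using a connection. At time one we get a fiber-preserving diffeomorphism which is the identity near the singular fibers and near the other invariant fiber. After a fiberwise isotopy it equals $g\x1$ over a neighborhood of $D$. Doing this on both sides of the neck gives $G_i$.

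Since $g$ is orthogonal, $G_i$ takes $\tT(\xi,c,r)$ to $\tT(g\xi,c,r)$. It respects the trivializations of the neighborhoods, and it takes the basis $(u_1,u_2)$ to $(gu_1,gu_2)$. So it carries the surgery data of state $0$ to those of state $1$. Let $G$ be the composition of the $G_i$ with $s_i=1$. Then $G$ induces a diffeomorphism $\tX_{(0,\dots,0)}\to\tX_s$.

For the symplectic statement, let $M$ be the $0$--filling of $E$ and $\tilde M$ its double cover. Fix one symplectic form on $S^1\x M$, and use its pullback to $S^1\x\tilde M$ for the surgeries with exterior $\tE$. Then $\tX_s$ is the symplectic sum of $(\tX,\omega)$ with copies of this one symplectic manifold. By means of $G$, it is the sum formed from $(\tX,G^*\omega)$ and the data of $(0,\dots,0)$.

The forms $\omega$ and $G^*\omega$ are both positive on the fibers, and they agree on the necks and near the singular fibers. So for $C$ large, the forms
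\[ (1-a)\,\omega+a\,G^*\omega+C\pi^*\sigma,\qquad 0\le a\le1, \]
are symplectic. Adding any nonnegative multiple of $\pi^*\sigma$ to $\omega$ or to $G^*\omega$ also gives a symplectic form. Thus $\omega$ and $G^*\omega$ are joined by a path of symplectic forms, for which all the surgery tori remain symplectic of area $1$. Forming the sums along this path \cite{G1} gives the required deformation.
\end{proof}

\section{Their real degrees}

We can now state and prove the main result.

\begin{thm}\label{main}
For every $N$ there are $N$ closed minimal symplectic $4$--manifolds with $\pi_1=\Z_2$ and $b^+>1$ which have the following properties.
\begin{enumerate}
\item Any two are related by an orientation-preserving homeomorphism which preserves their Seiberg--Witten invariants, and whose lift preserves the Seiberg--Witten invariants of their universal covers.
\item Their universal covers are diffeomorphic and symplectically deformation equivalent.
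\item No two of them are diffeomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Let $j(s)$ be the number of necks in state $0$. We claim that
\begin{equation}\label{degree}
\Psi(\tX_s)=k^m\cdot3^{4j(s)},
\end{equation}
where $k\ne0$ is the degree of the Enriques involution.

Split $\tX$ along a $3$--torus in each neck and fill along the $\theta$ circles. This recovers the $m$ K3--surfaces with their involutions, so $\Psi(\tX)=k^m$ by Lemma~\ref{split}. Now perform the surgeries one orbit at a time. Each intermediate manifold has the homology of $\tX$, is spin, and has an odd involution. Let $Z$ and $Z'$ be the manifolds before and after one step.

Suppose first that the step is surgery on an invariant torus. Split along the boundary of its neighborhood. Both $T^2\x D^2$ and the filling which turns $S^1\x\tE$ into $S^1\x Y$ are linear. So Lemma~\ref{split} gives
\[ \Psi(Z')=\Psi(Z)\,\Psi(S^1\x Y). \]
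By \eqref{glue} and \eqref{beta}, the spin structure on $S^1\x Y$ has
\[ \beta(t)=\beta(u_2)+\beta(\lambda)\equiv\xi\cdot u_2+1 \pmod 2. \]
Here $\xi=(\pm1,0)$. In state $0$ we have $u_2=(1,1)$, so $\beta(t)=0$. In state $1$ we have $u_2=(0,1)$, so $\beta(t)=1$. By Proposition~\ref{three}, the step multiplies $\Psi$ by $3$ in state $0$ and by $1$ in state $1$.

Suppose next that the step is surgery on an interchanged pair, so that $\xi=(0,\pm1)$. Write $Z=A\cup V\cup B$, where $V$ is the slab containing the pair. Then $Z'=A\cup V'\cup B$. Two applications of Lemma~\ref{split} give
\[ \Psi(Z)=\Psi(\hat A)\Psi(\hat V)\Psi(\hat B),\qquad \Psi(Z')=\Psi(\hat A)\Psi(\hat V')\Psi(\hat B), \]
where we may choose any linear fillings of the two ends of the slab. Use the coordinates $x$ and $c=\theta-\xi\cdot x$. Fill one end along the circle in the $x$--direction $(0,1)$, and the other along the circle in the $x$--direction $(1,1)$, both at constant $c$. This is permitted, because $\xi\cdot u$ is odd for both of these directions $u$. They form a basis of $\Z^2$, so $\hat V=S^3\x S^1$, with $c$ the coordinate on $S^1$.

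The two surgery tori are now Heegaard tori of $S^3\x\{0\}$ and $S^3\x\{\frac12\}$. They lie in disjoint $4$--balls which are interchanged by $\iota$. Surgery does not change homology, so $\hat V'=\hat V\#\Sigma\#\Sigma$ for a homology sphere $\Sigma$, with the two copies interchanged. By Lemma~\ref{pair}, $\Psi(\hat V')=\Psi(\hat V)$. Hence $\Psi(Z')=\Psi(Z)$.

Each neck contains four invariant tori in either state, so \eqref{degree} follows.

A diffeomorphism $X_s\to X_{s'}$ preserves orientation, since the signature is nonzero. It lifts to an equivariant diffeomorphism $\tX_s\to\tX_{s'}$, which preserves the unique spin structures. By \eqref{degree}, it can exist only if $j(s)=j(s')$.

Finally, take $m=8N$ and choose one $s$ for each of the $m$ possible values of $j(s)$. Fix homology orientations of $X$ and $\tX$, and transfer them to $X_s$ and $\tX_s$ by $h_s$ and $\tilde h_s$. The two signs and the element $\kappa_s$ in Theorem~\ref{SW} can take at most eight sets of values, so they coincide for some $N$ of our choices. For these $N$ manifolds, the homeomorphisms $h_{s'}^{-1}h_s$ give (1), Theorem~\ref{covers} gives (2), and \eqref{degree} gives (3).
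\end{proof}

Transporting the covering involutions to a single manifold, we obtain the following reformulation.

\begin{cor}
For every $N$ there is a closed simply connected $4$--manifold with $N$ free involutions which are topologically conjugate, but no two of which are smoothly conjugate. Each preserves a symplectic form, these forms are deformation equivalent, and the quotients have the same Seiberg--Witten invariants.
\end{cor}

\begin{thebibliography}{99}

\bibitem{B} D Baraglia, \emph{Exotic embedded surfaces and involutions from Real Seiberg--Witten theory}, arXiv:2504.00281.

\bibitem{Ba} S Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. 155 (2004) 21--40.

\bibitem{KL4M} R Fintushel, R Stern, \emph{Knots, links, and $4$--manifolds}, Invent. Math. 134 (1998) 363--400.

\bibitem{FS} R Fintushel, R Stern, \emph{Nondiffeomorphic symplectic $4$--manifolds with the same Seiberg--Witten invariants}, Geom. Topol. Monogr. 2 (1999) 103--111.

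\bibitem{FSS} R Fintushel, R Stern, N Sunukjian, \emph{Exotic group actions on simply connected smooth $4$--manifolds}, J. Topol. 2 (2009) 769--778.

\bibitem{FQ} M Freedman, F Quinn, \emph{Topology of $4$--manifolds}, Princeton University Press (1990).

\bibitem{G1} R Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995) 527--595.

\bibitem{G2} R Gompf, \emph{Spin$^c$--structures and homotopy equivalences}, Geom. Topol. 1 (1997) 41--50.

\bibitem{GS} R Gompf, A Stipsicz, \emph{$4$--manifolds and Kirby calculus}, Amer. Math. Soc. (1999).

\bibitem{JT} W Jo, S Tagliente, \emph{Exotic involutions on irreducible $4$--manifolds from Real Seiberg--Witten theory}, arXiv:2610.40802.

\bibitem{KR} H\,J Kim, D Ruberman, \emph{Topological triviality of smoothly knotted surfaces in $4$--manifolds}, Trans. Amer. Math. Soc. 360 (2008) 5869--5881.

\bibitem{MT} G Meng, C Taubes, \emph{\underline{SW} = Milnor torsion}, Math. Res. Lett. 3 (1996) 661--674.

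\bibitem{M} J Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in $4$--manifolds and exotic $P^2$--knots}, arXiv:2312.02041.

\bibitem{MPT} J Miyazawa, J Park, M Taniguchi, \emph{A satellite formula for real Seiberg--Witten Floer homotopy types}, arXiv:2504.03270.

\bibitem{N} N Nakamura, \emph{$\mathrm{Pin}^-(2)$--monopole invariants}, J. Differential Geom. 101 (2015) 507--549.

\bibitem{PY} J Park, K-H Yun, \emph{Families of nondiffeomorphic $4$--manifolds with the same Seiberg--Witten invariants}, J. Symplectic Geom. 13 (2015) 279--303.

\bibitem{Pl} S Plotnick, \emph{Fibered knots in $S^4$: twisting, spinning, rolling, surgery, and branching}, Contemp. Math. 35 (1984) 437--459.

\bibitem{T1} C Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994) 809--822.

\bibitem{T2} C Taubes, \emph{The Seiberg--Witten invariants and $4$--manifolds with essential tori}, Geom. Topol. 5 (2001) 441--519.

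\bibitem{Th} W Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976) 467--468.

\bibitem{TW} G Tian, S Wang, \emph{Orientability and real Seiberg--Witten invariants}, Internat. J. Math. 20 (2009) 573--604.

\bibitem{U} M Ue, \emph{Exotic group actions in dimension four and Seiberg--Witten theory}, Proc. Japan Acad. Ser. A 74 (1998) 68--70.

\bibitem{Wall} C\,T\,C Wall, \emph{Surgery on compact manifolds}, Academic Press (1970).

\bibitem{Wa} S Wang, \emph{Smooth structures on complex surfaces with fundamental group $\Z_2$}, Proc. Amer. Math. Soc. 125 (1997) 287--292.

\end{thebibliography}

\end{document}
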